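# Adequately permissive assumptions for parity games in O(m + n log^{2+o(1)} n) time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Anand, Mallik, Nayak and Schmuck compute an adequately permissive assumption for a parity game with n vertices in O(n⁴) time. For a game with m edges, we compute one in O(m + n(log n log log n)²) expected time, and deterministically in O(m + n^{1+ε}) time. This is linear except on very sparse graphs. Computing such an assumption is at least as hard as deciding nonemptiness of parity automata, so we also have to improve the O(m log d) bound of King, Kupferman and Vardi for d priorities. We do so with two new algorithms for the hierarchy of strongly connected components of a growing digraph. Our assumption has a linear-size representation. If all its live groups must be listed separately, the complexity is Θ(md).

## 1. Introduction

### Definitions

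A *parity game* is a digraph G = (V,E) with n vertices and m edges, a partition V = V⁰ ∪ V¹, and priorities p: V → {1,…,d}. Every vertex has a successor, so m ≥ n. As usual, we assume 2 ≤ d ≤ 2n. A *Player-i edge* is an edge whose tail is in Vⁱ.

A play is *winning* if the largest priority it sees infinitely often is even. Let Z be the set of vertices from which some play is winning. Following [1], a property Ψ of plays is an *adequately permissive assumption* (APA) if it is:

- *sufficient*: Player 0 has a strategy under which every play that starts in Z and satisfies Ψ is winning;
- *implementable*: Player 1 has a strategy under which every play, from any vertex, satisfies Ψ;
- *permissive*: every winning play satisfies Ψ.

We use the stronger of the two notions of sufficiency in [1] (its Definition 6, which implies its Definition 1). Our lower bounds hold for both.

A *template* is an assumption of the form used in [1]:

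$$\Box\neg S\ \wedge\ \Diamond\Box\neg D\ \wedge\bigwedge_{(R,H)\in\mathcal H}\big((\Box\Diamond R\wedge\Box\Diamond\,\mathrm{src}(H))\Rightarrow\Box\Diamond H\big).$$

Here S, D and the *live groups* H are sets of Player-1 edges, R ⊆ V, and src(H) is the set of tails of H.

We work on a word RAM, with unit-cost random integers for the randomized algorithm. Logarithms are binary, and SCC means strongly connected component.

### Previous results

The main theorem of [1] computes a template APA in O(n⁴) time. These assumptions are used for distributed synthesis in [2]. I know of no better published bound. The linear-time Büchi and co-Büchi routines in the appendix of [1] point to a bound of roughly md, which can be cubic in n.

A template APA reveals Z (Proposition 11). Computing Z is the nonemptiness problem for parity word automata, for which King, Kupferman and Vardi [10] gave an O(m log d) algorithm. For very dense graphs there is also the O(n² + b log n) algorithm of [4] for Streett conditions of size b.

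The method of [10] is the divide-and-conquer scheme of Tarjan [13], which computes the hierarchy of SCCs of a growing digraph in O(m log n) time. The version in which vertices are inserted is the elimination tree of an unsymmetric matrix [6], computed in O(m log n) time in [9]. Work from 2026 still uses O(m log m) as the bound for the offline incremental SCC problem [5].

### New results

**Theorem 1.** A template APA for a parity game, represented in O(m) words, can be computed

(a) by a Las Vegas algorithm in O(m + n(log n log log n)²) time, both in expectation and with probability at least 1 − 2⁻ⁿ;

(b) deterministically in O(min{m log d, m + n d^ε log n}) time, for every fixed ε > 0.

The same bounds hold for computing Z.

The time is therefore linear, and so optimal, whenever m ≥ n(log n log log n)². Deterministically it is linear whenever m ≥ n^{1+ε}. The representation stores the live groups with sharing. It can also be output as an equivalent LTL formula with O(m) distinct subformulas.

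The main work is the following theorem on digraphs. For a digraph on {1,…,n}, let Γ(h) be the SCC of h in the subgraph induced by {1,…,h}. If g ≤ h and Γ(g) meets Γ(h), then Γ(g) ⊆ Γ(h). So there is a forest T, the *component forest*, in which Γ(h) is the set of descendants of h. Throughout, a vertex is its own ancestor and descendant.

For edge weights ω: E → {1,…,d}, let G_t consist of all vertices and the edges of weight at most t. Let μ(e) be the least t such that e lies on a cycle of G_t, or ∞ if there is none.

**Theorem 2.**

(a) The component forest can be computed within the bound of Theorem 1(a).

(b) For m ≥ n, all values μ(e) can be computed within the bound of Theorem 1(b).

Sharing in the output cannot be avoided.

**Theorem 3.** A template APA with every live group listed edge by edge can be computed deterministically in O(md) time. At every edge density, there are games in which the distinct live groups of every template APA have total size Ω(md).

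Two limitations should be noted. On graphs with m = O(n log n), Theorem 1 improves [1] but only matches the nonemptiness bound of [10]. Also, our algorithms work on explicit graphs and are not symbolic.

## 2. From components to assumptions in linear time

Call a vertex set *good* if it induces a strongly connected subgraph with at least one edge and its largest priority is even. The union of two intersecting good sets is good. Hence the maximal good sets, the *good components*, are disjoint. They are the graph case of the winning end components used in probabilistic verification [3].

**Lemma 4.** The good components can be computed by one call to either part of Theorem 2 and O(m) further time.

*Proof.* For (a), number the vertices in order of nondecreasing priority. A good set with largest vertex h is contained in Γ(h), which is then good. So the good components are the subtrees rooted at the topmost vertices h that have even priority and have a child or a loop.

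For (b), put ω(u,v) = max(p(u),p(v)). Call an edge e a *witness* of level i if ω(e) = μ(e) = i is even. The SCC of G_i containing such an edge is good, and every good component arises in this way.

Process the witnesses by decreasing level i. If the tail of the witness is not yet assigned to a component, search from it along edges with μ ≤ i. This finds exactly its SCC in G_i. Since these SCCs are nested or disjoint, the searches find the good components and scan each edge at most once. ∎

Let V\* be the union of the good components. Call an edge *inner* if both its ends lie in the same good component. The vertices that a winning play visits infinitely often form a good set. So a winning play eventually uses only inner edges, and Z is the set of vertices that can reach V\*.

In each good component C fix a vertex t_C of largest priority. For v ∈ C∖{t_C}, let σ(v) be the next vertex on a shortest inner path to t_C. For v ∈ Z∖V\*, let σ(v) be the next vertex on a shortest path to V\*.

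The *allowed* edges are the inner edges and the edges (v,σ(v)) with v ∈ Z∖V\*. Let S be the set of Player-1 edges from Z to V∖Z. Let D be the set of Player-1 edges within Z that are not allowed. All of this takes O(m) time.

**Lemma 5.** Let 𝓗 be a family of pairs (R,H) in which each H consists of inner Player-1 edges. Suppose that the following hold.

(A) Every winning play satisfies the conjunct of every pair.

(B) A losing play violates some pair whenever the set L of vertices it visits infinitely often lies in one good component and is closed under inner Player-0 edges.

Then the template (S,D,𝓗) is an APA.

*Proof.* A winning play stays in Z and eventually uses only inner edges. With (A), this gives permissiveness.

Every vertex of Z has an allowed outgoing edge. Consider the strategy, for either player, that cycles through the allowed edges at each of that player's vertices in Z and is arbitrary elsewhere.

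If Player 1 uses it, no edge of S ∪ D is taken. Moreover, every inner Player-1 edge whose tail is visited infinitely often is taken infinitely often. This gives implementability.

Suppose Player 0 uses it, and a play from Z satisfies the template. The play stays in Z and eventually uses only allowed edges, so it ends up in one good component. Its set L is closed under inner Player-0 edges. By (B) the play is winning. ∎

For v ∈ V\*, let a(v) be the largest even priority reachable from v by a possibly empty path of inner Player-0 edges, or 0 if there is none. To compute a in O(m) time, search backwards from the even-priority vertices in decreasing order of priority, never revisiting a vertex. For odd i, put

- R_i = {v ∈ V\* : p(v) = i > a(v)};
- H_i = {inner Player-1 edges (x,y) : a(y) > i}.

Let F be the set of Player-1 edges (v,σ(v)) with v ∈ V\*, and put

$$\mathcal H=\{(R_i,\ H_i\cup\{f\}) : i\text{ odd},\ f\in F\}.$$

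**Lemma 6.** This family satisfies (A) and (B).

*Proof.* (A) A winning play that visits R_i infinitely often also visits an even priority above i infinitely often. So it infinitely often takes an inner edge (x,y) with a(x) < i < a(y). An inner Player-0 edge has a(x) ≥ a(y). Hence these edges belong to H_i.

(B) Let L lie in the good component C, and let i be the largest priority in L, which is odd. By closure, a(v) < i for all v ∈ L. Thus L meets R_i, and every edge of H_i has its head outside L.

The priority of t_C is even and at least i, so t_C ∉ L. Choose v ∈ L nearest to t_C along inner edges. Then σ(v) ∉ L, so v ∈ V¹ by closure. The play violates the pair (R_i, H_i ∪ {(v,σ(v))}). ∎

Bucket-sort the inner Player-1 edges by decreasing a-value of their heads. Each H_i is a prefix of this list. The list, the prefix lengths, and the sets S, D, F and R_i describe the template in O(m) words. Any live group can be read off in time proportional to its size.

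For a formula, put α = ⋀_{f∈F} □◇f and β = ⋀_{f∈F}(□◇src(f) ⇒ □◇f). The conjunction over 𝓗 is equivalent to

$$\bigwedge_{i\text{ odd}}\Big(\Box\Diamond R_i\Rightarrow\big(\Box\Diamond H_i\ \vee\ \alpha\ \vee\ (\beta\wedge\neg\Box\Diamond\,\mathrm{src}(H_i))\big)\Big).$$

Because the H_i are nested, this formula has O(m) distinct subformulas.

Thus Theorem 1 follows from Theorem 2.

## 3. Computing the component forest by popping cycles

Delete all loops, and add a new largest vertex with edges to and from every other vertex. This does not change the old sets Γ(h). So assume that G is a loop-free strongly connected digraph on {1,…,n}. Then T is a tree with root n.

The algorithm gives each vertex at most one pointer and breaks cycles of pointers as they appear. In this it resembles Wilson's cycle popping [14].

### The state

A *forest order* is a partial order on {1,…,n}, contained in ≤, in which the elements above any given element form a chain. We identify a forest whose parents exceed their children with its ancestor relation, which is such an order.

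For x ≤ h, the operation merge(x,h) replaces a forest order by the least forest order that contains it and makes h an ancestor of x. Concretely, it merges the root paths of x and h in sorted order.

The algorithm maintains:

- a forest order K of known ancestors, initially equality;
- a set of *finished* vertices, initially empty;
- for each vertex, a list of its outgoing edges, initially complete and shuffled uniformly and independently;
- for each vertex, at most one *pointer* to another vertex, initially none.

Let r(v) be the lowest unfinished T-ancestor of v. An edge (u,v) is *settled* if r(v) is a K-ancestor of u.

### One iteration

1. Choose a vertex u without a pointer, by any fixed rule. Delete settled edges from the front of its list until the list is empty or begins with an unsettled edge.
2. If the list begins with (u,v), delete this edge and point u to v. We say the edge is *used*. If the list is empty and u < n, declare u finished and point u to its K-parent. If the list is empty and u = n, stop.
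3. If the new pointer closes a cycle, let h be the largest vertex on the cycle. Let w be the last unfinished vertex before h on the cycle, which is h itself if all other vertices on it are finished. Remove the pointer of w and apply merge(w,h) to K.

**Lemma 7.** The algorithm is well defined and stops. At that time every vertex other than n points to its T-parent.

*Proof.* We maintain the following invariants between iterations.

- (I1) K ⊆ T, and the pointers form no cycle.
- (I2) The finished set omits n and is closed under T-descendants. A finished vertex has an empty list and points to its T-parent, which is also its K-parent.
- (I3) Every deleted edge is settled or is the current pointer of its unfinished tail.

By (I1) some vertex has no pointer, and by (I2) it is unfinished. By (I2), r(v) is the first unfinished vertex on the pointer path from v, and it is a K-ancestor of v. Settled edges stay settled, because K only grows and r(v) only moves to K-ancestors.

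*Step 2.* Suppose the list of u is empty. Let Q = {x : r(x) = u}, a subset of Γ(u). All edges with tail in Q are settled, by (I2) and (I3).

Consider an edge (x,y) with x ∈ Q and y ∉ Q, and put g = r(y) ≠ u. The vertex g is an unfinished K-ancestor of x, hence an unfinished T-ancestor of x, so g > u. Since u is also a K-ancestor of x, we obtain:

(∗) For every edge (x,y) leaving Q, the vertex r(y) is a proper K-ancestor of u.

If Q ≠ Γ(u), strong connectivity of Γ(u) gives an edge from Q to some y ∈ Γ(u)∖Q. Then r(y) ≤ u, contradicting (∗). So Q = Γ(u), which means that all proper descendants of u are finished. For u = n this proves the claim about the output.

If u < n, let q be its T-parent, which is unfinished by (I2). Strong connectivity of Γ(q) gives an edge from Q to some y ∈ Γ(q)∖Q. Then r(y) ≤ q, and (∗) and (I1) force r(y) = q. So q is a K-ancestor of u, and by (I1) it is the K-parent. Thus finishing u preserves (I2).

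*Step 3.* There is at most one cycle, since any cycle contains the new pointer. Each pointer y → z on it is either an edge of G or leads to the T-parent z of y. In the second case y reaches z inside Γ(z). So the vertices of the cycle lie on a closed walk of G inside {1,…,h}. In particular w ∈ Γ(h), and (I1) is restored.

Finished vertices point to larger vertices, so h is unfinished and w exists. The pointer of w is an edge (w,v) with r(v) = h. The merge settles this edge, which preserves (I3).

Each iteration but the last uses an edge or finishes a vertex, so the algorithm stops. ∎

### Implementation

We use two published data structures.

*Dynamic trees* [12] maintain a rooted forest with edge costs, in O(log n) time per operation. They support link, cut, finding the root, and finding the minimum-cost edge on the path from a vertex to its root, with ties broken towards the root.

*Mergeable trees with partition by rank* [8, Section 3] perform s merges on a heap-ordered forest in O((s+n) log n) time, when there are no cuts. They store explicit parent pointers and a partition of the forest into vertical paths, such that each root path meets O(log n) of these paths. Every vertex points to a header for its path, and the header points to the top of the path.

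**Lemma 8.** If P edges are used, the algorithm takes O(m + (P+n) log n) time.

*Proof.* There are P+n iterations. Keep the vertices without pointers in a list.

Store the classes {v : r(v) = g} by explicit labels, and record g with each class. When a vertex finishes, unite its class with that of its parent, relabelling the smaller class. This costs O(n log n) in total and gives r(v) in constant time.

Store K as a mergeable tree. At the start of an iteration, visit the O(log n) paths met by the root path of u. In each header, write the iteration number and the lowest ancestor of u on that path. A vertex g is then a K-ancestor of u exactly when its header carries the current number and g is at least the recorded vertex. So each edge is tested in constant time. Every tested edge is deleted, so all tests cost O(m).

Store the pointers in two dynamic trees. The pointer of y has cost −y in the first. In the second it has cost 0 if y is unfinished and 1 otherwise. A vertex changes status only while it has no pointer, so costs never need updating.

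A new pointer u → z closes a cycle exactly when the root of z is u. In that case the first structure finds the largest vertex before u on the path from z, and comparing it with u gives h. Temporarily omit the pointer of h, using one cut and one link if h ≠ u. The rest of the cycle is now a path to the root h. The second structure finds the unfinished vertex on this path nearest to h, other than h, or shows that w = h. If w ≠ h, cut the pointer of w and restore that of h.

So each iteration needs O(1) operations on the two kinds of trees. ∎

## 4. Few edges are used

The run depends on the random lists in a complicated way, so the times at which edges become settled are not independent of the shuffle. We show instead that the relevant sets of unsettled edges have short descriptions, and take a union bound. This is a compression argument in the spirit of [11].

Put Δ = max(2, ⌈log³ n⌉) and N = n + ⌈m/Δ⌉. For the analysis, cut each shuffled list into consecutive *blocks* of Δ edges, with the last block possibly shorter. There are at most N blocks, m ≤ NΔ, and log N = O(log n).

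Condition on the set of edges in each block. The orders inside the blocks remain uniform and independent.

Let U_B(t) be the set of edges of block B that are unsettled at the start of iteration t. It shrinks as t grows, and U_B(1) = B. By (I3):

(†) An edge of B that is used in iteration t is the first edge of U_B(t) in the order of B.

Call a family (W_B), indexed by the blocks, *realizable* if there are orders of the blocks, and iterations t_B of the resulting run, with W_B = U_B(t_B) for every B. The set of realizable families depends only on G and the conditioning.

**Lemma 9.** There are at most 2^{O(N log n log Δ)} realizable families.

*Proof.* Fix a run and iterations t_B. Call the start of iteration t_B the *checkpoint* of B. List the checkpoints and the finishing events in chronological order, breaking ties arbitrarily. There are at most (2N)! such *timelines*. Since T is fixed, the timeline determines the function r at each checkpoint.

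We build an auxiliary forest order J, starting from equality and following the timeline. At the checkpoint of a block B with tail u, go through its settled edges (u,v) in increasing order of r(v). If r(v) is not yet a J-ancestor of u, *mark* the edge and apply merge(u,r(v)) to J.

By induction, J is contained in the current K at every checkpoint. Therefore, just after B is processed, an edge (u,v) ∈ B is settled if and only if r(v) is a J-ancestor of u. The timeline and the set of marked edges determine the evolution of J. Hence they determine the family (U_B(t_B)).

We count the marked edges by a rank argument, as in [8]. Let the *rank* of a vertex be the integer part of the logarithm of its number of J-descendants. Ranks never decrease, so there are at most n log n rank increases.

Let g₁ < … < g_c be the values r(v) of the edges marked at one checkpoint. Before the checkpoint they are pairwise incomparable in J. Indeed, if g_j were an ancestor of g_i with i < j, the merge with g_i would make g_j an ancestor of u, and the edge for g_j would not be marked. So their descendant sets are disjoint before the checkpoint.

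After the checkpoint they form a chain. Thus, if g_i and g_j had equal rank and i < j, the rank of g_j increases. It follows that all but at most 1 + log n of these vertices increase in rank.

The total number of marked edges is therefore at most

$$n\log n+N(1+\log n)\le M:=3N\log n .$$

The number of edge sets of size at most M is at most Δ^M(1+1/Δ)^m ≤ Δ^M e^N. Multiplying by (2N)! proves the lemma. ∎

**Proof of Theorem 2(a).** Classify the used edges of a block B by the value of ⌊log |U_B(t)|⌋ in the iteration t in which they are used. There are at most 1 + log Δ classes.

Take a largest class. Let A_B and W_B be the sets U_B(t) at the first and the last iteration in which an edge of this class is used. If B has no used edge, put A_B = W_B = B. Both families are realizable, and

$$\emptyset\ne W_B\subseteq A_B,\qquad |W_B|\ge |A_B|/2. \tag{1}$$

Let ξ_B be the number of edges of A_B that precede all edges of W_B. By (†), the last edge of the chosen class is the first edge of W_B. The other edges of the class lie in A_B and precede it. Hence

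$$P\le(1+\log\Delta)\Big(N+\sum_B\xi_B\Big). \tag{2}$$

Now consider any *fixed* pair of families satisfying (1), and define ξ_B in the same way. These variables are independent, and Pr[ξ_B ≥ s] ≤ 2⁻ˢ for each integer s ≥ 0. So E[(3/2)^{ξ_B}] ≤ Σ_s (3/4)ˢ = 4. Markov's inequality gives

$$\Pr\Big[\sum_B\xi_B\ge y\Big]\le4^N(2/3)^y .$$

Take y to be a sufficiently large constant times N log n log Δ. By Lemma 9 and a union bound, with probability at least 1 − 2⁻ᴺ the sum is below y for all realizable pairs satisfying (1). This includes the pair produced by the run. By (2), P = O(N log n log² Δ). The estimate holds under every conditioning.

By Lemma 8 the running time is

$$O\big(m+(n+m/\Delta)\log^2 n\,\log^2\Delta\big)=O\big(m+n(\log n\log\log n)^2\big).$$

Since always P ≤ m, the exceptional event contributes only O(2⁻ⁿ m log n) to the expectation. The output is always correct, by Lemma 7. ∎

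## 5. The deterministic algorithm

Tarjan's recursion handles one threshold in each pass over the edges. We handle k thresholds in one pass, by nesting k copies of the path-based SCC algorithm (see [7]).

**Lemma 10.** For a multigraph with weights in {1,…,k}, the values μ(e) and the SCCs of all the G_j can be computed in O(m + nk² log n) time.

*Proof.* In this proof write k+1 for the value μ = ∞.

**State.** For each j ≤ k we keep a partition of V into *j-classes*, initially singletons. The only (k+1)-class is V. Each partition refines the next.

Each class is *open*, as it is initially, or *closed*. A vertex is *j-closed* if its j-class is closed. For 1 ≤ j ≤ k, each (j+1)-class owns a stack, initially empty, of distinct open j-classes contained in it. Edges are *discarded* as the algorithm proceeds. The invariants, for each j ≤ k, are as follows.

- (a) Each j-class lies in an SCC of G_j. Each j-class on a stack has an edge of G_j to the next class above it, if there is one.
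- (b) If a discarded edge (u,v) belongs to G_j, then v is j-closed or lies in the j-class of u.
- (c) Each closed j-class is an SCC of G_j. The edges of G_j with a j-closed tail are discarded and have j-closed heads. For j > 1, every j-closed vertex is (j−1)-closed.

**A round.** Start with j = k+1 and X_{k+1} = V. While j > 1 and X_j contains an open (j−1)-class, do the following: push such a class if the stack of X_j is empty, let X_{j−1} be the top of that stack, and decrease j.

If j is still k+1, stop. By (c), all edges are then discarded and all SCCs are known.

Otherwise X_j ⊆ … ⊆ X_{k+1} are open classes, and if j > 1 all vertices of X_j are (j−1)-closed. Scan the undiscarded edges e = (u,v) of weight j with u ∈ X_j. For each, let i ≥ j be least such that v is not i-closed.

- If v ∈ X_i, set μ(e) = i, discard e, and continue the scan.
- Otherwise let l be largest with v ∉ X_l, so i ≤ l ≤ k. The l-class Y of v lies in X_{l+1} and is open by (c). If Y is not on the stack of X_{l+1}, push it. If it is, replace Y and the classes above it by their union. For l > 1 the union inherits the stack of its largest constituent, measured in vertices, and the stacks of the other constituents are emptied. In both cases keep e and end the round.

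If the scan discards all its edges, close X_j, pop it, and end the round.

**Correctness.** The edge e belongs to G_l and leads from the top class X_l to Y. So pushes and unions preserve (a).

When e is discarded, v is closed and u is open at the levels j,…,i−1. At these levels they lie in different SCCs, by (c). From level i on they share a class. This proves (b) and shows that μ(e) = i.

When X_j is closed, all edges of G_j with tail in X_j have been discarded: those of weight j by the scan, and the lighter ones by (c). By (b) their heads are in X_j or were already j-closed. No previously j-closed vertex reaches X_j in G_j, by (c). So X_j is an SCC, and (c) is preserved.

**Time.** Store the class of each vertex at each level, and the highest level at which the vertex is closed. Each class has a flag saying whether it is on a stack. It also has linked lists of its vertices, its open subclasses, and its undiscarded outgoing edges of its own level. In a union, concatenate these lists and relabel the vertices outside the largest constituent.

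A vertex is relabelled at most log n times per level. A discard takes constant time. Apart from discards, relabelling, emptying stacks and marking vertices closed, a round takes O(k) time.

At each level there are at most n closings and n unions, and together they shorten the stacks by at most 2n entries. An emptied stack has at most as many entries as its owner has vertices, and those vertices are relabelled. So emptying removes at most n log n entries per level. Hence there are O(n log n) pushes per level.

Every round but the last ends with a push, a union or a closing. There are thus O(nk log n) rounds, and the bound follows. ∎

**Proof of Theorem 2(b).** We use a k-way version of the recursion in [13]. Pad the range of weights to (0,kˢ], where s = ⌈log_k d⌉.

The subproblem for an interval (a,b] consists of the edges with a < μ(e) ≤ b, with their ends replaced by their SCCs in G_a. The root subproblem contains all edges. A loop in a subproblem has μ(e) = ω(e) and is removed, and so are isolated vertices.

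For t ∈ (a,b], an edge that joins different SCCs of G_a and lies on a cycle of G_t belongs to the subproblem. So the subproblem determines which SCCs of G_a have merged in G_t.

Split (a,b] into k equal intervals. Round each weight up to the nearest of their k right endpoints, and apply Lemma 10. This identifies the interval containing each finite μ(e), and provides the SCCs needed to form the subproblems. Recurse on the nonempty subproblems until the intervals have length one.

At each depth an edge occurs in at most one subproblem. Let c_t be the number of SCCs of G_t. Every vertex of a non-root subproblem merges with another one by time b, so the subproblem has at most 2(c_a − c_b) vertices. These numbers sum to at most 2n at each depth. The total time is therefore

$$O\big((m+nk^2\log n)\lceil\log_k d\rceil\big).$$

Taking k = ⌈d^{ε/2}⌉ gives O(m + n d^ε log n). Taking k = 2, and replacing Lemma 10 by ordinary linear-time SCC computations, gives Tarjan's algorithm and the bound O(m log d). ∎

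This completes the proofs of Theorems 1 and 2.

## 6. Explicit lists and lower bounds

**Proof of Theorem 3.**

*Upper bound.* We use layered live groups, as in the Büchi construction of [1]. Compute the good components, S and D in O(m log d) time.

For odd i and v ∈ V\*, let δ_i(v) be the least number of Player-1 edges on an inner path from v to a vertex of even priority above i. If there is no such path, put δ_i(v) = ∞. For finite j ≥ 1, let H_{i,j} be the set of inner Player-1 edges (x,y) with δ_i(x) = j and δ_i(y) = j−1. Pair each nonempty H_{i,j} with the set of vertices of priority i in V\*.

For fixed i the groups are disjoint, and a 0–1 breadth-first search finds them in O(m) time. It remains to check the conditions of Lemma 5.

(A) Suppose a winning play visits priority i and src(H_{i,j}) infinitely often. It then passes infinitely often from δ_i = j to δ_i = 0 along inner edges. Along an inner edge δ_i drops by at most one, and it drops only on Player-1 edges. So the play takes H_{i,j} infinitely often.

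(B) Let i be the largest priority in L ⊆ C. Since p(t_C) > i, the function δ_i is finite on C. Let j be its minimum on L, and follow an optimal path from a vertex of L that attains it. The path ends outside L. Its first edge (x,y) leaving L is a Player-1 edge, by closure.

Optimality of the path and minimality of j give δ_i(x) = j and δ_i(y) = j−1. Thus L meets src(H_{i,j}), while all heads of H_{i,j} lie outside L. The play violates this pair.

*Lower bound.* If Player 1 owns every vertex, a play from Z satisfies an APA exactly when it is winning. This also holds under Definition 1 of [1]. If a losing play satisfied the assumption, Player 1 could follow that play from its first vertex and use an implementing strategy from all other starting vertices.

Take integers k ≥ 2 and 1 ≤ q ≤ k ≤ b ≤ k². Give Player 1 the following graph.

- Vertices x₁,…,x_k of priority 1 form a directed cycle.
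- Vertices y₁,…,y_k have priority 2q. Choose b pairs (x_s,y_t) that cover all the y_t, and join each pair in both directions.
- For 1 ≤ j ≤ 2q, a vertex z_j of priority j is joined to x₁ in both directions.

Then n = Θ(k), m = Θ(b) and d = 2q. The graph is strongly connected, and a play that takes every edge infinitely often is winning. So Z = V, and every template APA has S = D = ∅.

For odd i < 2q, let E_i consist of the directed cycle and the edges incident to z₁,…,z_i. A play that takes exactly the edges of E_i infinitely often is losing. It therefore violates some pair (Rⁱ,Hⁱ). That is, the vertices of E_i meet both Rⁱ and src(Hⁱ), while Hⁱ ∩ E_i = ∅.

Add to E_i any one of the b two-cycles through a vertex y_t, or the two-cycle through z_{i+1}. A play that takes exactly the resulting edges infinitely often is winning. So Hⁱ meets each of these edge-disjoint two-cycles, and |Hⁱ| ≥ b.

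For odd i < i′, the two-cycle through z_{i+1} lies in E_{i′}. So Hⁱ meets E_{i′}, whereas H^{i′} does not. The q groups are therefore distinct, and their total size is at least qb = Ω(md). ∎

Finally, any faster algorithm for sparse games would also speed up parity nonemptiness.

**Proposition 11.** Computing Z reduces in linear time to computing the set S of a template APA.

*Proof.* Add a vertex g of priority 2 with a loop, and a vertex c with edges to g and to every old vertex. Give all vertices to Player 1. Then c ∈ Z. We claim that, for each old vertex v, the edge (c,v) lies in S exactly when v ∉ Z.

If v ∈ Z, then (c,v) ∉ S by permissiveness. If v ∉ Z, implementability gives a play ρ from v that satisfies the template. The play cρ is losing, so it violates the template by sufficiency. Only the conjunct □¬S depends on finite prefixes, so (c,v) ∈ S. ∎
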